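\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\textup{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Rarefied elliptic beta integrals for general lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rarefied elliptic beta integrals of types I and II on the root system $C_n$
are evaluated for an arbitrary lens space $L(r,k)$. In the same generality we
prove the $C_n\leftrightarrow C_{n'}$ transformation of type I integrals and the
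$W(E_7)$ transformation of the type II integral. For $k=-1$ these formulae
contain Spiridonov's two evaluation theorems and both of his conjectures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The elliptic beta integral of Spiridonov \cite{S01} has two extensions to the
root system $C_n$, proposed by van Diejen and Spiridonov \cite{vDS1,vDS2}. The
type I integral is an elliptic analogue of the Dixon integral, and the type II
integral is an analogue of the Selberg integral. Rains \cite{R1} proved both
evaluations and embedded them in transformation formulae. One of these connects
type I integrals of different dimensions. The other gives the type II integral
with two extra parameters a symmetry under the Weyl group $W(E_7)$.

Dolan and Osborn \cite{DO} identified such integrals with superconformal indices
on $S^1\times S^3$. This suggests replacing the sphere by a lens space $L(r,k)$,
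its quotient by
$(z_1,z_2)\mapsto(e^{2\pi\ii/r}z_1,e^{2\pi\ii k/r}z_2)$ with $\gcd(r,k)=1$.
For $k=-1$ the indices were computed in \cite{BNY,RW}, and they are finite sums
of integrals. The corresponding univariate beta integral was evaluated by Kels
\cite{K}. Spiridonov \cite{S} called these functions rarefied, found a second
sector $\epsilon=1$ of the discrete variables, and evaluated the $C_n$ integrals
of both types. He also conjectured rarefied forms of the two Rains
transformations and pointed to the extension to general $k$. The first
conjecture, for $\epsilon=0$, is a theorem of Kels and Yamazaki \cite{KY}, who
recently applied it to orthogonal groups \cite{KY2}. To our knowledge the second
conjecture was known only for $r=1$ or in rank one.

Much less is known for other values of $k$. \c{C}etin, Gahramanov and Sa\u{g}lam
\cite{CGS} proved the univariate beta integral and its $W(E_7)$ transformation
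for $k=1$ (their sign convention for $k$ is opposite to that of \cite{S}, which
we follow). For arbitrary $k$, Sarkissian and Spiridonov \cite{SS} evaluated a
univariate beta integral at the hyperbolic level. At the elliptic level,
infinite products of the relevant kind occur among the gamma functions of wedges
and cones \cite{FHRZ,TW}. An index for general lens spaces was proposed in
\cite{JLLL} and studied there for the free chiral multiplet and an abelian gauge
theory.

Here we treat all coprime $r$ and $k$, all ranks, and both sectors $\epsilon$.
We prove the type I transformation (Theorem~\ref{thm:I}), the evaluations of
types I and II (Theorems~\ref{thm:evalI} and~\ref{thm:evalII}), and the type II
transformation (Theorem~\ref{thm:E7}). For $k\not\equiv\pm1\pmod r$ even the
univariate evaluation appears to be new. Theorem~\ref{thm:E7} is new already for
$k=-1$, where it settles the second conjecture of \cite{S}.

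The main new ingredient is a normalization of the lens space gamma function by
sums over roots of unity, together with a description of the freedom left in it.
This freedom allows us to pass between a periodic gamma function and one whose
difference equations have odd coefficients. Theorem~\ref{thm:I} is then proved
by the scheme of Rains \cite{R1}, used also in \cite{KY}: a determinantal case,
residues, and density. Theorem~\ref{thm:evalII} follows by the double integral
argument of \cite{vDS2}. The proof of Theorem~\ref{thm:E7} adapts Rains' method
of adjoint difference operators \cite{R1,R2}. It requires no interpolation
functions, and all its contours are explicit.

\section{Theta function identities}

We write $e(u)=e^{2\pi\ii u}$, $(z;p)_\infty=\prod_{j\ge0}(1-zp^j)$ and
$\theta(z;p)=(z;p)_\infty(p/z;p)_\infty$. A sign $\pm$ in the argument of a
function means the product over both choices of the sign. A function of
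$x_1,\dots,x_n$ is called \emph{symmetric} if it is invariant under permutations
and sign changes of the variables.

For $\im\rho>0$ put $[v]=e(-v/2)\,\theta(e(v);e(\rho))$. This function is odd and
entire, has simple zeros on $\Lambda=\Z+\rho\Z$, and satisfies
$[v+1]=-[v]$, $[v+\rho]=-e(-v-\rho/2)[v]$. The addition law reads
\begin{equation}\label{add}
[a\pm x][b\pm y]-[a\pm y][b\pm x]=[a\pm b][x\pm y].
\end{equation}
Differentiating it at $x=y$ gives
\begin{equation}\label{dlog}
\frac{d}{dx}\log\frac{[a\pm x]}{[b\pm x]}
=[0]'\,\frac{[2x][a\pm b]}{[a\pm x][b\pm x]}.
\end{equation}
By \eqref{add}, the Cauchy determinant in the variable $[a\pm x]/[b\pm x]$ becomes
\begin{equation}\label{cauchy}
\det_{1\le i,j\le n}\frac1{[b_i\pm x_j]}
=(-1)^{\binom n2}\frac{\prod_{i<j}[b_i\pm b_j][x_i\pm x_j]}{\prod_{i,j}[b_i\pm x_j]}.
\end{equation}

The next two identities are known. The first is stated in \cite{R2}, and the
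second expresses the quasi-commutation relation of the same paper. We include
short proofs.

\begin{lemma}\label{lem:theta}
Let the sums run over $\ve\in\{\pm1\}^n$ and put $X_i=\ve_ix_i$.

\textup{(i)} If $w_1+w_2+w_3+w_4+(n-1)t=0$, then
\[
\sum_\ve\prod_{i}\frac{\prod_{a=1}^4[w_a+X_i]}{[2X_i]}
\prod_{i<j}\frac{[t+X_i+X_j]}{[X_i+X_j]}
=(-1)^n\prod_{l=0}^{n-1}\prod_{2\le a<b\le4}[lt+w_a+w_b].
\]

\textup{(ii)} Let $U(v)=[v+t][v+\delta-t]/([v][v+\delta])$. Then
\[
S_n(y,y')=\sum_\ve\prod_i
\frac{[y\pm(X_i+c)]\,[y'\pm(X_i+\delta-c)]}{[2X_i]\,[2X_i+\delta]}
\prod_{i<j}U(X_i+X_j)
\]
satisfies $S_n(y,y')=S_n(y',y)$.
\end{lemma}

\begin{proof}
We may take the parameters generic. Call the hyperplanes $2x_i\in\Lambda$,
$x_i+x_j\in\Lambda$ and $x_i-x_j\in\Lambda$ \emph{mirrors}. A symmetric
$\Lambda$-periodic function is invariant under the reflection in each mirror, so
it cannot have a simple pole there.

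(i) Every term is elliptic in each $x_i$ and has at most simple poles, all on
mirrors. Hence the sum is constant. At $x_i=w_1+(n-i)t$ only the term with all
$\ve_i=1$ survives. It telescopes to
$\prod_{l=0}^{n-1}\prod_{a=2}^4[lt+w_1+w_a]$, which equals the right-hand side by
the condition on the $w_a$.

(ii) We use induction on $n$, starting from $S_0=1$. In the variable $x_1$ every
term has the same multipliers as $1/[2x_1]$. The remark on mirrors, applied to
$S_n\prod_i[y_0\pm x_i]^2$, shows that $S_n$ has no poles on mirrors. Up to
symmetry two families of simple poles remain. Note that $U$ is elliptic,
$U(-v-\delta)=U(v)$, and a shift of $v$ by $\Lambda$ multiplies $[y'\pm v]$ by a
factor independent of $y'$.

On $2x_1+\delta\in\Lambda$ only the terms with $\ve_1=1$ are singular. There
$x_1+\delta-c\equiv-(x_1+c)$ modulo $\Lambda$, and $U(x_1+X_j)=U(x_1-X_j)$. So
the residue is $S_{n-1}(y,y')$ times a factor invariant under
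$y\leftrightarrow y'$. On $x_1+x_2+\delta\in\Lambda$ only the terms with
$\ve_1=\ve_2=1$ are singular. There $x_1+\delta-c\equiv-(x_2+c)$,
$x_2+\delta-c\equiv-(x_1+c)$, and $U(x_2+X_j)=U(x_1-X_j)$. So the residue is
$S_{n-2}(y,y')$ times such a factor. By induction $S_n(y,y')-S_n(y',y)$ is entire
in $x_1$. Its product with $[2x_1]$ is an entire elliptic function vanishing at
$x_1=0$, and is therefore zero.
\end{proof}

\section{The rarefied elliptic gamma function for $L(r,k)$}

Fix coprime integers $r\ge1$ and $k$, and let $p=e(\sigma)$, $q=e(\tau)$ with
$\im\sigma,\im\tau>0$. We combine a continuous and a discrete variable into one
point $x=(u,m)\in\C^2$ and write $\re x=\re u$, $\im x=\im u$, $z=e(u)$. Put
\begin{gather*}
G_\epsilon=\C\times(\Z+\epsilon/2)\quad(\epsilon=0,1),\qquad L=\Z\times r\Z,\\
P=(\sigma,k),\qquad Q=(\tau,1),\qquad \omega=P+Q.
\end{gather*}
For $x\in G_0$ define, with congruences taken modulo $r$,
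\begin{gather}
\gamma(x)=\prod_{\substack{j,l\ge1\\ kj+l\equiv m}}(1-z^{-1}p^jq^l)
\prod_{\substack{j,l\ge0\\ kj+l\equiv-m}}\frac1{1-zp^jq^l},\\
\phi(x)=\frac1r\sum_{\substack{\zeta^r=1\\ \zeta\ne1}}
\frac{\zeta^m}{(1-\zeta^k)(1-\zeta)}
\left(u+\frac12+\frac{\sigma\zeta^k}{1-\zeta^k}+\frac{(\tau+1)\zeta}{1-\zeta}\right).
\label{phi}
\end{gather}
The factor $e(\phi)$ plays the role of the zero point energy factor of \cite{BNY}.
By a \emph{rarefied elliptic gamma function for $L(r,k)$} we mean any of the
functions
\begin{equation}\label{Gamma}
\Gamma(x)=e(\psi(x))\,\Gamma_0(x),\qquad \Gamma_0(x)=e(\phi(x))\,\gamma(x),
\end{equation}
where $\psi$ is a polynomial on $\C^2$ of degree at most three with
$\psi(\omega-x)=-\psi(x)$. All theorems below hold for every such $\psi$.

The function $\Gamma_0$ is $r$-periodic in $m$, and for $r=1$ it is the usual
elliptic gamma function. Modulo $L$, the poles of $\Gamma$ are the points $jP+lQ$
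with $j,l\le0$, and its zeros are the points $jP+lQ$ with $j,l\ge1$. We have
\begin{equation}\label{res}
\lim_{u\to0}(1-e(u))\,\Gamma(u,0)=\frac1\kappa,\qquad
\kappa=(p^r;p^r)_\infty(q^r;q^r)_\infty\,e(-\phi(0)-\psi(0)).
\end{equation}
Define $\vt_1$ and $\vt_2$ by
\begin{equation}\label{shift}
\Gamma(x+Q)=\vt_1(x)\Gamma(x),\qquad \Gamma(x+P)=\vt_2(x)\Gamma(x).
\end{equation}
Choose an integer $\bar k$ with $k\bar k\equiv r+1\pmod{2r}$. It exists because
$\gcd(k,2r)$ divides $r+1$. Put $\pi_1(x)=u-\bar km\sigma$ and
$\pi_2(x)=u-m\tau$, and let $[v]_1$, $[v]_2$ denote $[v]$ for $\rho=r\sigma$ and
$\rho=r\tau$.

\begin{lemma}\label{lem:gamma}
\textup{(i)} $\Gamma(x)\Gamma(\omega-x)=1$.

\textup{(ii)} For $\lambda=(1,0)$ and $\lambda=(0,r)$ there are a constant
$c_\lambda\neq0$ and a symmetric bilinear form $B_\lambda$ on $\C^2$ such that
\[
\Gamma(x+\lambda)=c_\lambda\,e(B_\lambda(y,y))\,\Gamma(x),\qquad y=x+(\lambda-\omega)/2.
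\]

\textup{(iii)} The polynomial $\psi$ can be chosen so that
\begin{equation}\label{odd}
\vt_i(x)=c_i\,e(N_i(x))\,[\pi_i(x)]_i,\qquad i=1,2,
\end{equation}
with constants $c_i\neq0$ and quadratic forms $N_i$, and
\begin{equation}\label{anti}
\vt_1(x+P)=-\vt_1(x),\qquad \vt_2(x+Q)=-\vt_2(x),\qquad
\frac1{\Gamma(\pm x)}=-\vt_1(x)\vt_2(x).
\end{equation}
\end{lemma}

\begin{proof}
(i) The map $x\mapsto\omega-x$ inverts $\gamma$. If we combine it with
$\zeta\mapsto\zeta^{-1}$ in \eqref{phi}, the coefficient of the bracket is
unchanged and the bracket changes sign.

(ii) For $0\le j<r$ we have
\[
-\frac1r\sum_{\zeta\neq1}\frac{\zeta^{-j}}{1-\zeta}=\frac{2j+1-r}{2r},\qquad
-\frac1r\sum_{\zeta\neq1}\frac{\zeta^{1-j}}{(1-\zeta)^2}=\frac{6j(j-r)+r^2-1}{12r}.
\]
These sums are classical for $j=0$, and the other cases follow by taking
differences in $j$. Put
\[
R(u,j;\sigma)=\frac{2j+1-r}{2r}\Big(u+\frac12\Big)+\frac{6j(j-r)+r^2-1}{12r}\,\sigma,
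\]
and let $0\le j,l<r$ satisfy $kj\equiv l\equiv-m$. Then
\begin{align}\label{dphi}
\phi(u+\tau+1,m+1)-\phi(u,m)
&=-\frac1r\sum_{\zeta\ne1}\frac{\zeta^m}{1-\zeta^k}
\Big(u+\frac12+\frac{\sigma\zeta^k}{1-\zeta^k}\Big)=R(u,j;\sigma),\\
\phi(u+\sigma,m+k)-\phi(u,m)&=R(u,l;\tau+1).\notag
\end{align}
Let $A(m)$ be the coefficient of $u$ in $\phi$, so that
$\Gamma_0(u+1,m)=e(A(m))\Gamma_0(u,m)$. By \eqref{dphi},
$A(m+1)-A(m)=(2j+1-r)/2r$, which is congruent to $-\bar k(2m-k)/2r$ modulo $\Z$.
Hence
\begin{equation}\label{A}
A(m)\equiv A(0)-\frac{\bar k}{2r}\,m(m-k-1)\pmod\Z .
\end{equation}
This proves (ii) for $\Gamma_0$. The general case follows because
$\psi(x+\lambda)-\psi(x)$ is an even polynomial in $y$ of degree at most two.

(iii) The product formula for $\gamma$ and \eqref{dphi} give
\begin{align*}
\Gamma_0(x+Q)/\Gamma_0(x)&=e(-A(m+1))\;e(R(u,j;\sigma))\,\theta(zp^j;p^r),\\
\Gamma_0(x+P)/\Gamma_0(x)&=e(R(u,l;\tau+1))\,\theta(zq^l;q^r).
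\end{align*}
Since $R(u,j+r;\sigma)-R(u,j;\sigma)=u+\frac12+j\sigma$, the right-hand sides are
$r$-periodic in $j$ and $l$. We may therefore put $j=-\bar km$ and $l=-m$.
Together with \eqref{A} this shows that, for any $\psi$,
\[
\vt_i(x)=c_i\,e(N_i(x)+\ell_i(x))\,[\pi_i(x)]_i
\]
with quadratic forms $N_i$ and linear forms $\ell_i$. Part (i) gives
$\vt_1(-x)=\vt_1(x+P)$ and $\vt_2(-x)=\vt_2(x+Q)$. Thus, for $i=1,2$,
\[
-e(-2\ell_i(x))=\frac{\vt_i(-x)}{\vt_i(x)}
=\frac{\Gamma(x+\omega)\Gamma(x)}{\Gamma(x+P)\Gamma(x+Q)}.
\]
Adding $C(x-\omega/2)$ to $\psi$, where $C$ is a cubic form, multiplies the last
ratio by $e(\partial_P\partial_QC(x))$. The operator $\partial_P\partial_Q$ maps
cubic forms onto linear forms, so we can make the ratio equal to $-1$. For the
new $\psi$ both $\vt_i$ are odd, and \eqref{anti} follows from (i). Moreover
$e(\ell_i(x))$ is now either $1$ or $(-1)^m=e(m^2/2)$, and it can be absorbed
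into $e(N_i(x))$.
\end{proof}

We call a choice of $\psi$ as in (iii) the \emph{odd normalization}. In this
normalization \eqref{add} and Lemma~\ref{lem:theta} remain true with $[\,\cdot\,]$
replaced by $\vt_1$ or $\vt_2$, provided all arguments lie in $G_0$. Indeed, count
the factors in denominators with a minus sign. Then all terms of each identity
have the same number of factors and the same sum of squares of the arguments.
For the three identities this sum is, respectively,
\begin{gather*}
2(a^2+b^2+x^2+y^2),\qquad n\sum_aw_a^2+\tbinom n2t^2,\\
n\big(2y^2+2y'^2+(2c-\delta)^2\big)-4\sum_ix_i^2+n(n-1)t(t-\delta).
\end{gather*}
Since $N_i$ is a combination of squares of linear forms, the factors $c_ie(N_i)$
in \eqref{odd} multiply all terms by the same quantity. Formulae \eqref{dlog},
with the derivative taken in $u$, and \eqref{cauchy} carry over as consequences
of \eqref{add}. The zeros of $\vt_1$ and $\vt_2$ are simple and form the sets
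$\Z P+L$ and $\Z Q+L$. All these properties are preserved by the exchange
$(P,\vt_1)\leftrightarrow(Q,\vt_2)$.

Let us compare with \cite{S}, where $k=-1$. Put $\bar u=u-(\sigma+\tau)/2$ and
\[
\chi_r=\frac{m(m-r)}{12r}\big(6\bar u+(2m-r)(\sigma-\tau-1)\big).
\]
For $0\le m<r$ our $\gamma$ is the function $\gamma^{(r)}(z,m;p,q)$ of \cite{S},
and $\phi=\chi_r+(r^2-1)\bar u/12r$. The latter holds because both sides agree at
$m=0$ and satisfy \eqref{dphi}. The function $e(\chi_r)\gamma^{(r)}$ is the
$r$-periodic gamma function of \cite{GK,KY}, and the function $\Gamma^{(r)}$ of
\cite{S} is $e(\chi_1)\gamma^{(r)}$. Hence $\Gamma^{(r)}$ is the case
\begin{equation}\label{psiS}
\psi=\chi_1-\chi_r-\frac{r^2-1}{12r}\,\bar u
\end{equation}
of \eqref{Gamma}. This polynomial is odd in $(\bar u,m)$, as required, and it gives
$\kappa=(p^r;p^r)_\infty(q^r;q^r)_\infty$.

\section{Rarefied sum-integrals}\label{sec:int}

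Let $x_1,\dots,x_n$ and the entries of $\bt=(t_1,\dots,t_M)$ lie in the same set
$G_\epsilon$, and let $t\in G_0$. Put
\begin{gather*}
\Delta_n(x)=\prod_{i<j}\frac1{\Gamma(\pm x_i\pm x_j)}\prod_i\frac1{\Gamma(\pm2x_i)},\\
\Phi_\bt(x)=\prod_{i,a}\Gamma(t_a\pm x_i),\qquad
\Pi_t(x)=\prod_{i<j}\Gamma(t\pm x_i\pm x_j).
\end{gather*}
By \eqref{anti}, $\Delta_n$ is entire. With $x_i=(u_i,m_i)$ we write
\[
\int F\,d\mu_n=\frac{\kappa^n}{2^nn!}
\sum_{m_1,\dots,m_n\in\frac\epsilon2+\{0,\dots,r-1\}}
\int_{[0,1]^n}F(x)\Delta_n(x)\,du_1\cdots du_n .
\]
The sum-integrals of types I and II, with their balancing conditions, are
\begin{align}
I_n(\bt)&=\int\Phi_\bt\,d\mu_n, &\sum_at_a&=\Big(\frac M2-n-1\Big)\omega,\label{defI}\\
V_n(t;\bt)&=\int\Pi_t\Phi_\bt\,d\mu_n, &(2n-2)t+\sum_at_a&=\Big(\frac M2-2\Big)\omega.
\label{defV}
\end{align}
Here $M$ is even, $\im t>0$, $\im t_a>0$, and $I_0=1$.

We say that $F$ has \emph{weight} $W\in\C^2$ if, for each $i$ and both $\lambda$ in
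Lemma~\ref{lem:gamma}(ii), the shift $x_i\mapsto x_i+\lambda$ multiplies $F$ by
$e(2B_\lambda(W,2x_i+\lambda))$. Weights add under multiplication. By that lemma
$\Gamma(w\pm x)$ has weight $w-\omega/2$. Consequently $\Gamma(\pm2x)$ has weight
$-2\omega$, and $\Gamma(w\pm x_1\pm x_2)$ has weight $2w-\omega$. The weights of
$\Delta_n$, $\Phi_\bt$ and $\Pi_t$ are therefore
\begin{equation}\label{weights}
(n+1)\omega,\qquad \sum_a(t_a-\omega/2),\qquad (n-1)(2t-\omega).
\end{equation}
The balancing conditions say that the total weight is zero. So both integrands
are $L$-periodic in each $x_i$.

Next we find the dependence on $\psi$. If $C$ is the symmetric trilinear form of
the cubic part of $\psi$, then
\[
\psi(w+x)+\psi(w-x)=2\psi(w)+6C(w-\omega/2,x,x).
\]
In the integrands the terms depending on $x_i$ add up to $6C(W,x_i,x_i)$, where
$W=0$ is the total weight. Hence replacing $\Gamma_0$ by $\Gamma$ multiplies $I_n$
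by $e(\Omega_n(\bt))$ and $V_n$ by $e(\Omega_n(\bt)+2n(n-1)\psi(t))$, where
\begin{equation}\label{Omega}
\Omega_n(\bt)=2n\sum_a\psi(t_a)-n(2n+1)\psi(0).
\end{equation}
Every $\psi$ is a combination of first and third powers of linear forms in
$x-\omega/2$. To verify a linear relation among values of $\psi$ it is therefore
enough to treat all points as scalars and to take $\psi(x)=(x-\eta)^d$, with
$\eta=\omega/2$ and $d=1,3$.

Finally, let $\Gamma=\Gamma_0$ and fix the discrete parts of the parameters. Both
sides of each identity below are then holomorphic in $\sigma$, $\tau$ and the
continuous parameters, on a convex domain defined by inequalities for imaginary
parts. It suffices to prove the identity when any chosen subset of independent
coordinates is purely imaginary. By continuity we may also assume
\begin{equation}\label{imag}
\sigma,\tau\in\ii\R_{>0},\qquad \sigma/\tau\notin\mathbb Q .
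\end{equation}
In that case the set
\begin{equation}\label{dense}
\{\alpha P-\beta Q+(0,2r\nu):\ \alpha,\beta\in\Z_{\ge0},\ \nu\in\Z\}
\end{equation}
is dense in $\ii\R\times\Z$. To approximate $(u,m)$, take $\alpha\equiv0$ and
$\beta\equiv-m$ modulo $2r$.

\section{The $C_n$ integrals of type I}

\begin{theorem}\label{thm:I}
Let $n,n'\ge0$ and $M=2n+2n'+4$. Suppose that $t_1,\dots,t_M\in G_\epsilon$ satisfy
$0<\im t_a<\frac12\im\omega$ and $\sum_at_a=(n'+1)\omega$. Then
\begin{equation}\label{trI}
I_n(t_1,\dots,t_M)=\prod_{1\le a<b\le M}\Gamma(t_a+t_b)\;
I_{n'}\Big(\frac\omega2-t_1,\dots,\frac\omega2-t_M\Big).
\end{equation}
\end{theorem}

\begin{proof}
Write $\bt'=\omega/2-\bt$. By Lemma~\ref{lem:gamma}(i), the statements for
$(n,n',\bt)$ and $(n',n,\bt')$ are equivalent.

\emph{Step 1. Independence of $\psi$.} We need
$\Omega_n(\bt)=\sum_{a<b}\psi(t_a+t_b)+\Omega_{n'}(\bt')$. Expand both sides in
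the power sums $p_j=\sum_at_a^j$, with $p_1=2(n'+1)\eta$. For $d=1$ both equal
$-n(2n+3)\eta$. For $d=3$ both equal $2np_3-6n\eta p_2+n(8n'-2n+5)\eta^3$. So we
may change $\psi$ at any point of the proof.

\emph{Step 2. Reduction to paired parameters.} Take $\Gamma=\Gamma_0$ and put
$\nu_i=t_{2i-1}+t_{2i}$. By Section~\ref{sec:int} we may assume \eqref{imag} and
that $\nu_i$ lies in the set \eqref{dense} for $i<M/2$. Both sides of \eqref{trI}
are unchanged when $t_{2i}$ and $t_M$ are shifted by opposite multiples of
$(0,r)$. So we may assume that
\begin{equation}\label{paired}
\nu_i=j_iP+l_iQ\quad(1\le i\le M/2),\qquad j_i,l_i\in\Z,\qquad
\sum_ij_i=\sum_il_i=n'+1.
\end{equation}
Call $jP+lQ$ \emph{admissible} if exactly one of $j,l$ is positive, and call
$|j|+|l|-1$ its \emph{height}. The map $\nu\mapsto\omega-\nu$ preserves
admissibility and height, and $\Gamma$ is finite and nonzero at admissible points.
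Since $0<\im\nu_i<\im\omega$, all $\nu_i$ are admissible. By continuity we may take
$\bt$ \emph{generic}, meaning that $\re(t_a+t_b)\notin\Z$ unless $\{a,b\}$ is one of
the pairs $\{2i-1,2i\}$.

We now drop the inequalities for $\im t_a$. Let $v_a$ be the continuous part of
$t_a$, and suppose that $v_a+v_b+j\sigma+l\tau\notin\Z$ for all $a,b$ and
$j,l\ge0$. Replace $[0,1]$ in \eqref{defI} by a contour in $\C/\Z$, homologous to
$\R/\Z$, which has the points $v_a+j\sigma+l\tau$ above it and their negatives
below it. Since $\Delta_n$ is entire, the result does not depend on the contour,
and it is the analytic continuation of $I_n$. Both sides of \eqref{trI} are thus
defined for all generic $\bt$ satisfying \eqref{paired} with admissible $\nu_i$. We
prove \eqref{trI} for all such $\bt$, and all $n,n'$, by induction on the sum of
the heights of the $\nu_i$. From now on we use the odd normalization.

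\emph{Step 3. Height zero.} Each $\nu_i$ is $P$ or $Q$. Hence $n=n'$, and the pairs
are $(b_i,P-b_i)$ and $(c_i,Q-c_i)$ with $0\le i\le n$. The list $\bt'$ has the same
form, with $b_i'=\omega/2-c_i$ and $c_i'=\omega/2-b_i$. By analytic continuation we
may take $\im b_i=\frac12\im\sigma$ and $\im c_i=\frac12\im\tau$. Then the contours
on both sides are real, and
\[
\Phi_\bt(x)=\prod_{i=0}^n\prod_{j=1}^n\frac1{\vt_1(b_i\pm x_j)\,\vt_2(c_i\pm x_j)}.
\]
Put $E(\bt)=\prod_{0\le i<j\le n}\vt_1(b_i\pm b_j)\vt_2(c_i\pm c_j)$ and
\[
f_i(x)=\frac{\vt_1(2x)\vt_1(b_0\pm b_i)}{\vt_1(b_0\pm x)\vt_1(b_i\pm x)},\qquad
g_i(x)=\frac{\vt_2(2x)\vt_2(c_0\pm c_i)}{\vt_2(c_0\pm x)\vt_2(c_i\pm x)}.
\]
By \eqref{anti} and \eqref{cauchy},
$E(\bt)\Delta_n\Phi_\bt=(-1)^n\det(f_i(x_j))\det(g_i(x_j))$. Expanding the
determinants, as in \cite{R1,RS}, we get
\begin{equation}\label{det}
E(\bt)I_n(\bt)=\Big(-\frac\kappa2\Big)^n\det_{1\le i,j\le n}\int f_i(x)g_j(x)\,dx .
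\end{equation}
Here $\int dx$ is the sum over $m$ modulo $r$ and the integral over $u\in\R/\Z$.

Let $Z_1$ and $Z_2$ be the logarithmic $u$-derivatives of
$\Gamma_0(x+Q)/\Gamma_0(x)$ and $\Gamma_0(x+P)/\Gamma_0(x)$. They are $L$-periodic
and satisfy $Z_1(P-x)=-Z_1(x)$, $Z_2(Q-x)=-Z_2(x)$. Put
$F_b(x)=Z_1(b+x)-Z_1(b-x)$ and $H_c(x)=Z_2(c+x)-Z_2(c-x)$. The difference
$\partial_u\log\vt_i-Z_i$ is a polynomial of degree at most one, and it drops out
of \eqref{dlog}. Therefore
\[
\vt_1'(0)f_i=F_{b_0}-F_{b_i},\qquad \vt_2'(0)g_j=H_{c_0}-H_{c_j}.
\]
Consider
\[
\int F_bH_c\,dx=2\int Z_1(b+x)Z_2(c+x)\,dx-2\int Z_1(P-b-x)Z_2(Q-c+x)\,dx .
\]
Substitute $x\mapsto x+\omega/2-b-c$ in the first integral and
$x\mapsto P-b+c-\omega/2-x$ in the second. Both substitutions keep $u$ real. They
show that $\int F_bH_c\,dx=\int F_{\omega/2-c}H_{\omega/2-b}\,dx$. So the change
$\bt\mapsto\bt'$ transposes the matrix in \eqref{det}, and
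$E(\bt)I_n(\bt)=E(\bt')I_n(\bt')$.

It remains to compute the prefactor in \eqref{trI}. The factors coming from one
$b$-pair and one $c$-pair cancel by Lemma~\ref{lem:gamma}(i), and
$\Gamma(P)\Gamma(Q)=1$. Two $b$-pairs contribute
\[
\frac{\Gamma(b_i+b_j)}{\Gamma(b_i+b_j+Q-P)}\,\frac{\Gamma(b_i-b_j+P)}{\Gamma(b_i-b_j+Q)}
=\frac{\vt_2(c_i'\pm c_j')}{\vt_1(b_i\pm b_j)},
\]
and two $c$-pairs contribute $\vt_1(b_i'\pm b_j')/\vt_2(c_i\pm c_j)$. The prefactor
is thus $E(\bt')/E(\bt)$, as required.

\emph{Step 4. Positive height.} Suppose that $\nu_1$ has positive height.
Exchanging $\bt$ with $\bt'$ and $P$ with $Q$ if necessary, we may assume that
$j_1\ge2$ and $l_1\le0$. Put $y=t_2-P$ and $y'=\delta-y$, where
$\delta=(\delta_0,0)$ with $\delta_0\neq0$ small and real. Consider the list
$(\bt_\delta,y,y')$, where $\bt_\delta=(t_1,t_2-\delta,t_3,\dots,t_M)$. Pair $t_1$
with $y$ and $t_2-\delta$ with $y'$. The new pair sums $\nu_1-P$ and $P$ are
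admissible, the list is generic, and its total height is smaller by one. So
\eqref{trI} holds for this list, with ranks $n+1$ and $n'$. We divide that
identity by $\Gamma(y+y')$ and let $\delta\to0$.

On the right no contour is pinched, and the parameters $\omega/2-y$ and
$\omega/2-y'$ cancel in the limit. We obtain $\prod_a\Gamma(t_a\pm y)$ times the
right-hand side of \eqref{trI}.

On the left, move the contour across the poles $x_i=y$ and $x_i=-y$. The new
contour $\cC$ can be kept fixed as $\delta\to0$. Because of the zeros of
$\Delta_{n+1}$, a residue can be taken in at most one variable. By symmetry the
$2(n+1)$ residue terms are equal, and \eqref{res} gives
\[
I_{n+1}(\bt_\delta,y,y')=O(1)+
\frac{\Gamma(y'\pm y)\prod_a\Gamma((\bt_\delta)_a\pm y)}{\Gamma(-2y)}
\int_{\cC^n}\Phi_{\bt_\delta}(x)\prod_{i=1}^n\frac{\Gamma(y'\pm x_i)}{\Gamma(-y\pm x_i)}\,d\mu_n .
\]
After division by $\Gamma(y+y')$ this tends to $\prod_a\Gamma(t_a\pm y)\,I_n(\bt)$.
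Each of the points $t_a+y$ and $t_a-y$ is admissible or has a non-integer real
part. The common factor is therefore finite and nonzero, and \eqref{trI} follows.
\end{proof}

For $n'=0$ there is no integral on the right, and the upper bounds on $\im t_a$
are removed by analytic continuation. This proves the following evaluation.

\begin{theorem}\label{thm:evalI}
Let $t_1,\dots,t_{2n+4}\in G_\epsilon$ satisfy $\im t_a>0$ and $\sum_at_a=\omega$.
Then
\[
I_n(t_1,\dots,t_{2n+4})=\prod_{1\le a<b\le2n+4}\Gamma(t_a+t_b).
\]
\end{theorem}

The discrete parts of the parameters here add up to $k+1$. A similar shift occurs
in \cite{SS,CGS}. To recover the setting of \cite{S}, take $k=-1$ and the
polynomial \eqref{psiS}. A parameter $(e(v_a),n_a)$ of that paper corresponds to
our point $(v_a,n_a+\epsilon/2)$, with the logarithms $v_a$ chosen to satisfy the
balancing condition. Then Theorem~\ref{thm:evalI} becomes the type I evaluation
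of \cite{S}, and Theorem~\ref{thm:I} becomes its Conjecture~1, for both values of
$\epsilon$.

\section{The $C_n$ beta integral of type II}

\begin{theorem}\label{thm:evalII}
Let $t\in G_0$ and $t_1,\dots,t_6\in G_\epsilon$ have positive imaginary parts and
satisfy $(2n-2)t+\sum_at_a=\omega$. Then
\begin{equation}\label{evII}
V_n(t;t_1,\dots,t_6)=\prod_{j=1}^n\Big(\frac{\Gamma(jt)}{\Gamma(t)}
\prod_{1\le a<b\le6}\Gamma((j-1)t+t_a+t_b)\Big).
\end{equation}
\end{theorem}

\begin{proof}
We follow \cite{vDS2}. The case $n=1$ is contained in Theorem~\ref{thm:evalI}. Let
$n\ge2$. By analytic continuation we may assume that $\im t_6>\frac12\im t$. Put
\[
t_0=t_6+(n-1)t,\qquad v=t_6-t/2,\qquad v'=\omega-t_0-t/2 .
\]
These points have positive imaginary parts. Consider
\[
\iint\Phi_{(t_0,t_1,\dots,t_5)}(x)\,\Phi_{(v,v')}(y)
\prod_{i=1}^n\prod_{j=1}^{n-1}\Gamma(t/2\pm x_i\pm y_j)\,d\mu_n(x)\,d\mu_{n-1}(y),
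\]
where $x_i\in G_\epsilon$ and $y_j\in G_\epsilon+t/2$. The integrand is bounded.
Theorem~\ref{thm:evalI} applies to either group of variables, since
$nt+v+v'=\omega$ and $(n-1)t+t_0+\dots+t_5=\omega$. Integration over $y$ gives
$\Gamma(t)^nV_n(t;\bt)/\Gamma(nt)$. Integration over $x$ gives
\[
\Gamma(t)^{n-1}\prod_{0\le a<b\le5}\Gamma(t_a+t_b)\;
V_{n-1}(t;t_1+t/2,\dots,t_5+t/2,t_6-t/2).
\]
The right-hand side of \eqref{evII} satisfies the resulting recurrence in $n$.
\end{proof}

For $k=-1$ this is the type II evaluation of \cite{S}.

\section{Finite-difference operators}

In this section we use the odd normalization and fix $n\ge1$ and $t\in G_0$. For
$\alpha,\beta\in\Z$ put
\[
W_{\alpha,\beta}=(\alpha-1)P+(\beta-1)Q-(n-1)t,\qquad d_\beta=(1-\beta)Q/2 .
\]
With $X_i=\ve_ix_i$ as before, the analogues of the Rains operators are
\[
\cD_\beta(y)F(x)=\sum_{\ve\in\{\pm1\}^n}\prod_i\frac{\vt_1(y\pm(X_i+d_\beta))}{\vt_1(2X_i)}
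\prod_{i<j}\frac{\vt_1(t+X_i+X_j)}{\vt_1(X_i+X_j)}\;F(x+\ve Q/2).
\]
If $F$ is defined on $G_\epsilon^n$, then $x_i\in G_\epsilon+Q/2$ and
$y\in G_\epsilon+\beta Q/2$.

By a \emph{theta function of degree $N$} we mean a symmetric entire function of
weight $NQ$ which is $P$-periodic in each variable. For example,
$\Theta_y(x)=\prod_i\vt_1(y\pm x_i)$ has degree one. For a list
$\bv=(v_1,v_2,v_3,v_4)$ put
\[
\Psi_\bv(x)=\Phi_\bv(x)\prod_{l=0}^{n-1}\prod_{2\le a<b\le4}\frac1{\Gamma(lt+v_a+v_b)} .
\]
We say that $\bv$ has \emph{type} $(\alpha,\beta)$ if
$\sum_av_a+(n-1)t=\omega+\alpha P+\beta Q$. In that case $\Psi_\bv$ has weight
$W_{\alpha,\beta}$. Adding a point to a list means adding it to every entry.

\begin{lemma}\label{lem:D}
\textup{(i)} $\cD_{\beta-1}(y)\cD_\beta(y')=\cD_{\beta-1}(y')\cD_\beta(y)$.

\textup{(ii)} If $F$ has weight $W_{\alpha,\beta}$, then each term of
$\cD_\beta(y)F$ has weight $W_{\alpha,\beta-1}$. If moreover $F=\Phi_\bv g$ with a
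theta function $g$ of degree $N$, then $\cD_\beta(y)F=\Phi_{\bv-Q/2}\,\tilde g$ with
a theta function $\tilde g$ of degree $N+1$.

\textup{(iii)} Let $\bv$ have type $(\alpha,\beta)$ with $\beta\ge0$. Then, for all
$y_1,\dots,y_\beta$,
\begin{equation}\label{down}
\cD_1(y_1)\cD_2(y_2)\cdots\cD_\beta(y_\beta)\Psi_\bv
=(-1)^{n\alpha\beta}\,\Theta_{y_1}\cdots\Theta_{y_\beta}\Psi_{\bv-\beta Q/2}.
\end{equation}
For $y_l=v_1-(\beta+1-l)Q$ and $\bv^-=(v_1-\beta Q,v_2,v_3,v_4)$ we also have
\begin{equation}\label{up}
\cD_{1-\beta}(y_\beta)\cdots\cD_{-1}(y_2)\cD_0(y_1)\Psi_{\bv^-}
=(-1)^{n\alpha\beta}\,\Psi_{\bv-\beta Q/2}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Consider the coefficient of $F(x+\nu Q)$ on the left, where
$\nu\in\{0,\pm1\}^n$. Let $J=\{i:\nu_i=0\}$, $c=d_{\beta-1}$ and
$T(x)=\vt_1(t+x)/\vt_1(x)$, and let $\ve$ be the signs in the outer operator. For
$j\notin J$ we have $\ve_j=\nu_j$, and $y,y'$ enter through
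$\vt_1(y\pm(X_j+c))\vt_1(y'\pm(X_j+c))$. A pair $i\in J$, $j\notin J$ contributes
$T(X_j+X_i)T(X_j-X_i)$, which does not depend on $\ve_i$. So the coefficient is a
factor invariant under $y\leftrightarrow y'$ times the sum $S_{|J|}(y,y')$ in the
variables $x_i$, $i\in J$, with $\delta=Q$. Now apply Lemma~\ref{lem:theta}(ii).

(ii) Write $B=B_\lambda$. Lemma~\ref{lem:gamma}(ii) gives
$\vt_1(x+\lambda)=e(B(Q,2x+\lambda-P))\vt_1(x)$. Comparing this with
$\vt_1(x+P)=-\vt_1(x)$ we find $e(2B(P,Q))=1$. If $F$ has weight $W$, the shift
$X_i\mapsto X_i+\lambda$ therefore multiplies a term of $\cD_\beta(y)F$ by
\[
e\big(2B(W-Q,\,2X_i+\lambda)\big)\;e\big(2B(Q,\,W+2d_\beta+(n-1)t)\big).
\]
For $W=W_{\alpha,\beta}$ the second factor is $e(2(\alpha-1)B(Q,P))=1$. The weight
of a function does not change under $x_i\mapsto-x_i$, so the first claim follows.

By \eqref{shift}, $\cD_\beta(y)(\Phi_\bv g)=\Phi_{\bv-Q/2}\,\tilde g$, where
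\begin{equation}\label{gt}
\tilde g=\sum_\ve\prod_i
\frac{\vt_1(y\pm(X_i+d_\beta))\prod_{a=1}^4\vt_1(v_a-Q/2+X_i)}{\vt_1(2X_i)}
\prod_{i<j}T(X_i+X_j)\;g(x+\ve Q/2).
\end{equation}
This function is symmetric and $P$-periodic, and by the first claim it has weight
$(N+1)Q$. Hence $\tilde g/\Theta_{y_0}^{N+1}$ is symmetric and periodic under
$\Z P+L$. The only possible poles of $\tilde g$ are simple poles on the mirrors of
this lattice. They are absent for the same reason as in Lemma~\ref{lem:theta}.

(iii) Let $\bv$ have type $(\alpha,\beta)$, for the moment with any $\beta\in\Z$.
Take $g=1$ and $y=v_1-\beta Q/2$ in \eqref{gt}, and write $w_a=v_a-Q/2$. Then
$y=w_1+d_\beta$, so $\Theta_{w_1}$ factors out. What remains is the sum in
Lemma~\ref{lem:theta}(i) with parameters $w_1+2d_\beta,w_2,w_3,w_4$. Together with
$(n-1)t$ these add up to $(\alpha+1)P$. Subtracting $(\alpha+1)P$ from the first
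parameter produces the sign $(-1)^{n(\alpha+1)}$, and the lemma gives
\[
\cD_\beta(v_1-\beta Q/2)\Psi_\bv
=(-1)^{n\alpha}\,\Psi_{(v_1+Q/2,\,v_2-Q/2,\,v_3-Q/2,\,v_4-Q/2)}.
\]
The new list has type $(\alpha,\beta-1)$, so this relation can be iterated.
Starting from $\bv^-$, which has type $(\alpha,0)$, we obtain \eqref{up}. Starting
from $\bv$ we obtain \eqref{down} for $y_l=v_1+\beta Q/2-lQ$.

Finally, divide the left-hand side of \eqref{down} by
$\Theta_{y_1}\cdots\Theta_{y_\beta}$. By (i) the quotient is invariant under
permutations of the $y_l$. It does not depend on $y_1$, because $d_1=0$. So it
depends on none of the $y_l$, and \eqref{down} holds in general.
\end{proof}

\section{The $W(E_7)$ transformation of the type II integral}

\begin{theorem}\label{thm:E7}
Let $t\in G_0$ and $t_1,\dots,t_8\in G_\epsilon$ satisfy
$(2n-2)t+\sum_at_a=2\omega$. Put
\[
f=\frac12\big(\omega-(n-1)t-t_1-t_2-t_3-t_4\big),\qquad
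s_a=\begin{cases}t_a+f,&a=1,2,3,4,\\ t_a-f,&a=5,6,7,8,\end{cases}
\]
and suppose that $t$ and all $t_a$, $s_a$ have positive imaginary parts. Then
\begin{equation}\label{trII}
V_n(t;\bt)=\prod_{l=0}^{n-1}\prod_{1\le a<b\le4}
\Gamma(lt+t_a+t_b)\,\Gamma(lt+t_{a+4}+t_{b+4})\;\,V_n(t;\mathbf s).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. Reductions.} By \eqref{Omega}, the statement is independent of $\psi$
provided that
\[
2n\sum_{a=1}^8\big(\psi(t_a)-\psi(s_a)\big)=\sum_{l=0}^{n-1}\sum_{1\le a<b\le4}
\big(\psi(lt+t_a+t_b)+\psi(lt+t_{a+4}+t_{b+4})\big).
\]
For $d=1$ both sides vanish. For $d=3$ both equal
$6nf\sum_{a=1}^4(\delta_{a+4}^2-\delta_a^2)$, where $\delta_a$ is the deviation of
$t_a$ from the mean of its group of four.

Take $\Gamma=\Gamma_0$. As independent coordinates we use $\sigma$, $\tau$ and the
continuous parts of $t,f,t_1,t_2,t_3,t_5,t_6,t_7$. By Section~\ref{sec:int} we may
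assume \eqref{imag}, that $\re t=0$, that $2f$ lies in the set \eqref{dense}, and
that
\begin{equation}\label{gen}
\re(t_a+t_b)\notin\Z\qquad(1\le a\le b\le8).
\end{equation}
Opposite shifts of $t_1$ and $t_5$ by $(0,2r)$ change each $s_a$ by a multiple of
$(0,r)$ and do not affect \eqref{trII}. So we may assume that
\[
2f=\alpha_0P-\beta_0Q,\qquad \alpha_0,\beta_0\in\Z_{\ge0}.
\]
We now pass to the odd normalization.

\emph{Step 2. The contour.} Let $K>0$. By \eqref{gen} there is a smooth odd
$1$-periodic function $h:\R\to\R$ with $h(\re t_a)=-K$ for all $a$. Let
$\cC=\{\xi+\ii h(\xi):\xi\in\R/\Z\}$, and note that $\cC=-\cC$. Define
\[
\langle F,H\rangle=\int_{\cC^n}F\,H\,\Pi_t\,d\mu_n .
\]
By \eqref{weights} the integrand is $L$-periodic when $F$ and $H$ have weights
$W_{\alpha,\beta}$ and $W_{-\alpha,-\beta}$.

At a pole of $\Gamma$ the argument has an integer real part and a non-positive
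imaginary part. If $x_i+x_j$ or $x_i-x_j$ has an integer real part on $\cC^n$, then
its imaginary part is zero. So $\Pi_t$ has no poles on $\cC^n$. If $\re v=\re t_a$
and $\im v>-K$, then $\Gamma(v\pm x)$ has no poles on $\cC$. The same reasoning
applies to the contours defined by $sh$ with $0\le s\le1$. Hence $V_n(t;\bt)$ and
$V_n(t;\mathbf s)$ may be computed on $\cC^n$.

Only finitely many lists $\bv$, $\bw$ are needed below. Their entries do not depend
on $K$, and each has the same real part as one of the $t_a$. We choose $K$ so large
that all these entries satisfy $\im v>\im\omega-K$. By \eqref{gen} the constant
factors in the functions $\Psi$ are finite and nonzero.

\emph{Step 3. Adjointness.} Let $F=\Phi_\bv g_1$ and $H=\Phi_\bw g_2$, where $g_1$
and $g_2$ are theta functions. Suppose that $F$ and $H$ have weights
$W_{\alpha,\beta}$ and $W_{-\alpha,1-\beta}$. We claim that
\begin{equation}\label{adj}
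\langle\cD_\beta(y)F,H\rangle=\langle F,\cD_{1-\beta}(y)H\rangle .
\end{equation}
By \eqref{anti} the denominators in $\cD_\beta(y)$ are cancelled by $\Delta_n$. So
each of the $2^n$ terms on the left is regular on $\cC^n$, and by
Lemma~\ref{lem:D}(ii) it is $L$-periodic. By symmetry all terms have the same
integral. The integrand of the term with all $\ve_i=1$ is
\[
\varrho(x)\,F(x+Q/2)H(x)\prod_i\vt_1(y\pm(x_i+d_\beta)),
\]
where
\[
\varrho(x)=(-1)^{\binom{n+1}2}\prod_{i\le j}\vt_2(x_i+x_j)
\prod_{i<j}\Gamma(t+Q+x_i+x_j)\Gamma(t-x_i-x_j)
\frac{\Gamma(t\pm(x_i-x_j))}{\Gamma(\pm(x_i-x_j))}.
\]
Substitute $x_i\mapsto-x_i-Q/2$ for all $i$. Since $\vt_2(-x-Q)=\vt_2(x)$, the
function $\varrho$ is unchanged, and the integrand becomes
\[
\varrho(x)\,F(x)H(x+Q/2)\prod_i\vt_1(y\pm(x_i+d_{1-\beta})).
\]
This is the corresponding integrand on the right of \eqref{adj}, but the contour
is now $(\cC-\tau/2)^n$. Move it back through the contours $(\cC-s\tau/2)^n$,
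$0\le s\le1$. On these, $\re(x_i-x_j)\in\Z$ implies $\im(x_i-x_j)=0$, and
$\re(x_i+x_j)\in\Z$ implies $\im(x_i+x_j)=-s\im\tau$. So no pole of $\varrho$ is
met. By the choice of $K$ no pole of $F(x)H(x+Q/2)$ is met either. This proves
\eqref{adj}.

\emph{Step 4. Two shifts of the parameters.} Let $\bv$ and $\bw$ have types
$(\alpha,\beta)$ and $(-\alpha,\beta)$, with $\alpha\in\Z$ and $\beta\ge0$, and let
$\bv-\beta Q/2$ and $\bw$ lie in the same set $G_0$ or $G_1$. Take
$y_l=w_1-(\beta+1-l)Q$, so that
$\Theta_{y_1}\cdots\Theta_{y_\beta}\Psi_{\bw^-}=\Psi_\bw$. By
Lemma~\ref{lem:D}(ii) we can apply \eqref{adj} $\beta$ times, which gives
\[
\langle\cD_1(y_1)\cdots\cD_\beta(y_\beta)\Psi_\bv,\Psi_{\bw^-}\rangle
=\langle\Psi_\bv,\cD_{1-\beta}(y_\beta)\cdots\cD_0(y_1)\Psi_{\bw^-}\rangle .
\]
By \eqref{down} and \eqref{up} this means that
\begin{equation}\label{Qmove}
\langle\Psi_{\bv-\beta Q/2},\Psi_\bw\rangle=\langle\Psi_\bv,\Psi_{\bw-\beta Q/2}\rangle .
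\end{equation}
Exchange the roles of $(P,\vt_1)$ and $(Q,\vt_2)$. For lists of types
$(\alpha,\beta)$ and $(\alpha,-\beta)$, with $\alpha\ge0$ and $\beta\in\Z$, we get in
the same way
\begin{equation}\label{Pmove}
\langle\Psi_{\bv-\alpha P/2},\Psi_\bw\rangle=\langle\Psi_\bv,\Psi_{\bw-\alpha P/2}\rangle .
\end{equation}

Now put
\begin{align*}
\bv&=(t_1,\dots,t_4)+\alpha_0P/2=(s_1,\dots,s_4)+\beta_0Q/2,\\
\bw&=(t_5,\dots,t_8)+\beta_0Q/2=(s_5,\dots,s_8)+\alpha_0P/2 .
\end{align*}
Both lists have type $(\alpha_0,\beta_0)$. The lists $(t_1,\dots,t_4)$ and
$(s_1,\dots,s_4)$ have types $(-\alpha_0,\beta_0)$ and $(\alpha_0,-\beta_0)$.
Applying \eqref{Qmove} and then \eqref{Pmove}, we find
\[
\langle\Psi_{(t_1,\dots,t_4)},\Psi_{(t_5,\dots,t_8)}\rangle
=\langle\Psi_{\bv-\alpha_0P/2-\beta_0Q/2},\Psi_\bw\rangle
=\langle\Psi_{(s_1,\dots,s_4)},\Psi_{(s_5,\dots,s_8)}\rangle .
\]
By Step 2 the outer terms are $V_n(t;\bt)$ and $V_n(t;\mathbf s)$ multiplied by the
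constant factors in the functions $\Psi$. For $\{a,b,c\}=\{2,3,4\}$,
Lemma~\ref{lem:gamma}(i) gives
\[
\frac1{\Gamma(lt+s_a+s_b)}=\Gamma((n-1-l)t+t_1+t_c),
\]
and likewise for the second group of parameters. The constant factors therefore
combine into the prefactor of \eqref{trII}.
\end{proof}

The reflection $\bt\mapsto\mathbf s$ and the permutations of the $t_a$ generate
$W(E_7)$, which acts by the same formulae on the continuous and the discrete
parts. The sector $\epsilon$ changes exactly when $f\in G_1$. For $k=-1$ and the
normalization \eqref{psiS}, Theorem~\ref{thm:E7} is Conjecture~2 of \cite{S}. For
$r=1$ it is the transformation of Rains \cite{R1}. The rank one cases with $k=-1$
and $k=1$ were treated in \cite{S} and \cite{CGS}.

\section{Conclusion}

The two beta integrals on the root system $C_n$ and their two basic
transformations hold for every lens space. In the additive notation they have the
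same form as for $r=1$. Apart from the gamma function itself, the integer $k$
enters only through the discrete part $k+1$ of the point $\omega$.

Several questions are left open. We have not treated the root system $A_n$, for
which the case $k=-1$ is in \cite{KY}. We have not studied the limit $p\to0$, nor
the hyperbolic limit, which should lead to multiple analogues of the integral of
\cite{SS}. Finally, it is natural to expect that $I_n$ and $V_n$ are
supersymmetric indices of $Sp(2n)$ gauge theories on $S^1\times L(r,k)$. It would
be interesting to derive the factor \eqref{phi} from that point of view.

\end{document}
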